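\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator*{\Res}{Res}

\title[Wall-crossing for double Gromov--Witten invariants]
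{Wall-crossing for double Gromov--Witten invariants:\\ floor diagrams \& commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila and Brugall\'e showed that the number of curves on a Hirzebruch surface with prescribed tangencies along two disjoint sections is piecewise polynomial in the orders of tangency. We determine the wall-crossing of these counts in every genus. More generally, we treat the stationary descendant invariants of $\PP^1$-bundles of any dimension, relative to two sections. We prove that they are piecewise polynomial, and we express the value of each polynomial piece at every lattice point, inside or outside its chamber, as a signed count of curves in chains of bundles. A wall-crossing formula and a reciprocity law follow. The proof replaces the linear order on the vertices of a floor diagram by a sum of iterated commutators. When the base is a point, we recover the wall-crossing formula of Cavalieri--Johnson--Markwig for double Hurwitz numbers.
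\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $L$ be a line bundle on a smooth projective variety $X$. The \emph{double Gromov--Witten invariants} $N(z,k)$ count curves in $\PP(L^{k}\oplus\cO)$ that meet the two distinguished sections with contact orders given by an integer vector $z$, and that satisfy $n$ further stationary conditions; see Definition~\ref{def-N}. For $X$ a point they include the double Hurwitz numbers. For $X=\PP^1$ they include the counts of curves on the Hirzebruch surfaces $\FF_k$ studied by Ardila and Brugall\'e \cite{AB}. We describe the dependence of $N$ on $(z,k)$, in arbitrary genus, through three results:
\begin{enumerate}
\item a continuation formula for its polynomial pieces;
\item a wall-crossing formula;
\item an explicit quadratic form of the latter for Hirzebruch surfaces.
\end{enumerate}

The {\bf continuation formula} is Theorem~\ref{thm-cont}. On each chamber $\fc$ of an explicit hyperplane arrangement, the genus $g$ invariant agrees with a polynomial $P_\fc$ of degree at most $2g+n-1$. At \emph{every} lattice point,
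\[
P_\fc(z,k)=\sum_{(\Gamma,\ell)}(-1)^{m-1}\Cont(\Gamma,\ell;z,k).
\]
Here $(\Gamma,\ell)$ is the dual graph of a curve in a chain of $m$ bundles, and its contribution is a sum of products of double Gromov--Witten invariants. The chamber enters only through a sign condition on the graphs that are allowed. Evaluating on the opposite chamber gives the reciprocity law $P_\fc(-z,-k)=(-1)^{n-1}P_\fc(z,k)$.

The {\bf wall-crossing formula} is Theorem~\ref{thm-wc}. It is obtained by evaluating $P_\fc$ on a neighbouring chamber. If $L$ or its dual is nef, the alternating sum collapses to chains of length at most three.

For {\bf Hirzebruch surfaces} with point conditions, the middle of such a chain can be evaluated. Theorem~\ref{thm-hirz} writes the difference of two adjacent Ardila--Brugall\'e polynomials as a sum of products of two smaller counts, with explicit coefficients.

\subsection{Context and motivation}

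Goulden, Jackson and Vakil proved that double Hurwitz numbers are piecewise polynomial \cite{GJV}. The wall-crossing was found in genus $0$ by Shadrin, Shapiro and Vainshtein \cite{SSV}, and in all genera by Cavalieri, Johnson and Markwig \cite{CJM}. A second approach, through the infinite wedge, is due to Johnson \cite{Joh} and was extended to completed cycles in \cite{SSZ}.

Ardila and Brugall\'e \cite{AB} carried piecewise polynomiality over to Hirzebruch surfaces, using the floor diagrams of Brugall\'e and Mikhalkin \cite{BM}, and found the degree and parity of the pieces. Hahn and Reda extended this to further toric surfaces \cite{HR}, and Reda treated tropical Welschinger numbers \cite{Red}. These results leave open how the pieces are related to one another. To our knowledge no wall-crossing formula was known for these counts. Theorem~\ref{thm-hirz} solves this problem, and Theorem~\ref{thm-cont} extends the polynomiality itself to descendants and to higher dimensions.

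Two features separate the problem from the Hurwitz case. The argument of \cite{Joh} relies on operators that are quadratic in fermions, and no such description is available here. In the graphs of \cite{CJM} the flow is conserved at each vertex, whereas a floor on $\FF_k$ absorbs $k$ units. One wall then corresponds to many cuts of a diagram, and these are not closed under union and intersection. We avoid analysing the cuts by writing down the polynomial of each chamber directly.

The argument combines several existing ideas. Floor diagrams whose vertices are one-point descendant invariants were introduced for Hirzebruch surfaces by Cavalieri, Johnson, Markwig and Ranganathan \cite{CJMR}, and Proposition~\ref{prop-floor} adapts their formula to a general base. The vertices are polynomial by the formula for double ramification cycles with targets \cite{JPPZ2} and a result of Pixton and Spelier \cite{Pix,Spe}. The Lie elements of Section~\ref{sec-lie} are the generalized retarded products of axiomatic quantum field theory \cite{Rue,EGS}; see \cite{AM} for a combinatorial account. We obtain them from a factorization familiar in Donaldson--Thomas theory \cite{Rei,KS}. That a commutator preserves polynomiality was used by Buryak and Rossi \cite{BR}. The continuation of lattice point counts beyond a chamber is studied in \cite{CJM,BV}.

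The paper is organized as follows. Section~\ref{sec-inv} defines the invariants and shows that those with one insertion are polynomial. Section~\ref{sec-floor} expresses the others through floor diagrams. Section~\ref{sec-lie} is combinatorial, and proves that sums over flows attached to Lie elements are polynomial. The general theorems are proved in Section~\ref{sec-wc} and applied to Hirzebruch surfaces in Section~\ref{sec-hirz}.

\section{Double Gromov--Witten invariants}\label{sec-inv}

\subsection{Relative invariants}

Let $X$ be a smooth connected complex projective variety. Cohomology has rational coefficients, and to avoid signs we assume that $X$ has no odd cohomology. Fix a line bundle $L$ on $X$, and put $\deg\beta=\int_\beta c_1(L)$. For $k\in\ZZ$, the bundle $Y_k=\PP(L^k\oplus\cO)$ has disjoint sections $D_+$ and $D_-$ with normal bundles $L^{k}$ and $L^{-k}$. We suppress pullbacks from $X$ in the notation, so that
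\[
[D_+]-[D_-]=k\,c_1(L).
\]

\begin{notation}[Discrete data]\label{not-data}
We fix the following.
\begin{itemize}
\item A genus $g\geq0$ and an effective class $\beta\in H_2(X,\ZZ)$, possibly zero.
\item A nonempty finite set $J$ of {\bf legs}, with classes $\alpha_j\in H^*(X)$.
\item A set $I$ of $n\geq1$ {\bf insertions}, with integers $s_i\geq0$ and classes $\gamma_i\in H^*(X)$ such that
\begin{equation}\label{eq-stat}
\gamma_i\cdot c_1(L)=0.
\end{equation}
\end{itemize}
For $S\subseteq J$ write $z_S=\sum_{j\in S}z_j$. The variables range over the lattice
\[
\Lambda=\{(z,k)\in\ZZ^J\times\ZZ : z_J=k\deg\beta\}.
\]
\end{notation}

Condition \eqref{eq-stat} gives $\gamma_i[D_+]=\gamma_i[D_-]$, and we call such insertions {\bf stationary}. Point conditions on $Y_k$ are stationary. If $L$ is trivial, there is no restriction on $\gamma_i$.

For $(z,k)\in\Lambda$, let $\overline M$ be the space of connected genus $g$ stable maps to $Y_k$ relative to $D_+\cup D_-$ \cite{Li}, whose class projects to $\beta$, with markings $I\sqcup J$. The marking $j$ has contact order $z_j$ with $D_+$ if $z_j>0$, and contact order $-z_j$ with $D_-$ if $z_j<0$. The markings with $z_j=0$, and those in $I$, are interior.

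\begin{definition}\label{def-N}
The {\bf double Gromov--Witten invariant} of the data in Notation~\ref{not-data} is
\[
N(z,k)=\int_{[\overline M]^{\mathrm{vir}}}\ \prod_{i\in I}\psi_i^{s_i}\ev_i^*(\gamma_i[D_+])\ \prod_{j\in J}\ev_j^*\alpha_j .
\]
\end{definition}

\begin{definition}\label{def-walls}
For $S\subseteq J$ and a class $\beta'$ such that $\beta'$ and $\beta-\beta'$ are effective, put
\[
\delta_{S,\beta'}(z,k)=k\deg\beta'-z_S .
\]
There are finitely many such linear forms on $\Lambda_\RR$. The zero sets of those which do not vanish identically are the {\bf walls}. The components of the complement of the walls are the {\bf chambers}.
\end{definition}

A chamber is an open cone. A polynomial is therefore determined by its values at the lattice points of any chamber.

\subsection{One-point invariants}

For an integer vector $A=(a_1,\dots,a_p)$ with sum $k\deg\beta$, let $\DR_{g,\beta}(A,k)$ be the double ramification cycle of $(X,L^k)$. It is the pushforward to $\overline M_{g,p}(X,\beta)$ of the virtual class of rubber maps with contact orders $A$. We use three published results.

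First, the rigidification lemma \cite[Lemma~2]{MP} says that, for an interior marking $i$, either class $\ev_i^*[D_\pm]\cap[\overline M]^{\mathrm{vir}}$ pushes forward to the rubber virtual class. Second, $\DR_{g,\beta}((A,0),k)$ is the pullback of $\DR_{g,\beta}(A,k)$ under the forgetful map, whenever that map exists \cite{BHPSS}. Third, by \cite[Theorem~2]{JPPZ2}, $\DR_{g,\beta}(A,k)$ is the constant term in $r$ of the codimension $g$ part of
\begin{equation}\label{eq-DR}
\sum_{K,w}\frac{r^{-h^1(K)}}{|\Aut K|}\,(j_K)_*\Bigg[\prod_{i=1}^p e^{\frac12a_i^2\psi_i+ka_i\xi_i}\prod_v e^{-\frac12k^2\eta(v)}\prod_{(h,h')}\frac{1-e^{-\frac12w(h)w(h')(\psi_h+\psi_{h'})}}{\psi_h+\psi_{h'}}\Bigg],
\end{equation}
which is a polynomial in $r$ for large $r$. Here $K$ runs over the dual graphs of stable maps to $X$, and $j_K$ is the gluing map. The classes $\xi_i$ and $\eta(v)$ are divisor classes depending only on $L$. The function $w$ assigns to each half-edge an element of $\{0,\dots,r-1\}$. Modulo $r$, it equals $a_i$ on the $i$th marking, sums to zero on each edge $(h,h')$, and sums to $k\deg\beta_v$ at each vertex $v$.

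To isolate the numbers occurring in \eqref{eq-DR}, let $K$ be any connected graph, with loops allowed, and let $d\in\ZZ^{V(K)}$ have sum zero. Let $f$ be the even function on $\ZZ/r$ with $f(w)=w(r-w)$ for $0\leq w<r$. Put
\[
c_K(d;r)=r^{-h^1(K)}\sum_w\prod_{e\in E(K)}f(w_e),
\]
where $w$ runs over the $\ZZ/r$-valued flows on $K$ with divergence $d$. For large $r$ this is a polynomial in $r$ \cite[Appendix~A]{JPPZ1}. Let $c_K(d)$ be its constant term. The next lemma is the substance of \cite{Pix,Spe}; we include a proof.

\begin{lemma}\label{lem-cK}
The function $c_K(d)$ is a polynomial in $d$ of degree at most $2|E(K)|$.
\end{lemma}

\begin{proof}
We use induction on the number of edges. There is nothing to prove if $K$ has one vertex. Let $e$ join distinct vertices $u$ and $v$, and let $\Delta_e$ be the central second difference in the direction which raises $d_u$ and lowers $d_v$ by one. This change of $d$ amounts to adding one to the flow on $e$. Moreover $f(w+1)-2f(w)+f(w-1)$ equals $-2$ for $w\neq0$, and equals $-2+2r$ for $w=0$. If $e$ is not a bridge, it follows that
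\[
\Delta_ec_K=-2c_{K/e}+2c_{K\smallsetminus e},
\]
where the divergences at $u$ and $v$ are added in $K/e$. If $e$ is a bridge, the second term is replaced, for large $r$, either by zero or by $2r$ times the product of the sums for the two components of $K\smallsetminus e$. Its constant term vanishes.

In both cases $\Delta_ec_K$ is a polynomial of degree at most $2|E(K)|-2$. The directions given by the edges of a spanning tree form a basis of the lattice of divergences. In the corresponding coordinates $c_K$ is killed by a power of every coordinate difference operator, so it is a polynomial. Its degree is at most $2|E(K)|$: the part of top degree is either multilinear, of degree at most $|V(K)|-1$, or is detected by some $\Delta_e$.
\end{proof}

\begin{proposition}\label{prop-vertex}
If $n=1$, then $N(z,k)$ is a polynomial on $\Lambda$ of degree at most $2g$.
\end{proposition}

\begin{proof}
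The map $\overline M\to\overline M_{g,J\sqcup I}(X,\beta)$ contracts only rational covers of fibers which have exactly two special points. Such a component carries no interior marking, so $\psi_i$ is a pullback. By rigidification,
\[
N(z,k)=\int_{\DR_{g,\beta}((z,0),k)}\psi_i^{s_i}\ev_i^*\gamma_i\prod_{j\in J}\ev_j^*\alpha_j .
\]
In \eqref{eq-DR}, the power $(w(h)w(h'))^p$ on an edge is obtained by subdividing it into $p$ edges, with divergence zero at the new vertices. Such an edge contributes $p$ to the codimension. The divergences are linear in $(z,k)$. By Lemma~\ref{lem-cK}, the codimension $g$ part of the constant term is a polynomial in $(z,k)$ of degree at most $2g$.
\end{proof}

We also need the standard evaluation of invariants without insertions.

\begin{lemma}\label{lem-tube}
Form the integral of Definition~\ref{def-N} with $I=\varnothing$ and $z\neq0$. It vanishes unless $g=0$, $\beta=0$ and $z=(w,-w)$. In that case it equals $\frac1{|w|}\int_X\alpha_1\alpha_2$.
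\end{lemma}

\begin{proof}
By symmetry we may assume that the total contact order $b$ with $D_+$ is positive. By the divisor equation and rigidification, $b$ times the integral is $\int_{\DR_{g,\beta}((z,0),k)}\prod_j\ev_j^*\alpha_j$. Outside the exceptional case, both the cycle and the integrand are pulled back under the map forgetting the last point, and the result is zero. In the exceptional case the cycle is the fundamental class of $\overline M_{0,3}(X,0)=X$.
\end{proof}

\section{Floor diagrams via degeneration}\label{sec-floor}

\subsection{Level graphs}

\begin{definition}
A {\bf splitting graph} for the data of Notation~\ref{not-data} is a connected graph $\Gamma$ without loops. Each vertex $v$ carries a genus $g_v$, an effective class $\beta_v$, a set of legs $J_v$ and a \emph{nonempty} set of insertions $I_v$. We require
\[
\bigsqcup_vI_v=I,\qquad \bigsqcup_vJ_v=J,\qquad \sum_v\beta_v=\beta,\qquad h^1(\Gamma)+\sum_vg_v=g.
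\]
A {\bf level graph} with $m$ levels is a splitting graph with a surjection $\ell:V(\Gamma)\to\{1,\dots,m\}$ which takes distinct values at adjacent vertices.
\end{definition}

There are finitely many splitting graphs up to isomorphism. The vertices are distinguished by the sets $I_v$. Hence $|\Aut\Gamma|=\prod m_{uv}!$, where $m_{uv}$ is the number of edges joining the pair $\{u,v\}$.

\begin{definition}\label{def-cont}
Let $(z,k)\in\Lambda$. A {\bf weighting} of $(\Gamma,\ell)$ assigns a positive integer $w_e$ to each edge. We put $w(h)=w_e$ on the half-edge at the lower level and $w(h)=-w_e$ on the other, and require
\begin{equation}\label{eq-bal}
\sum_{h\text{ at }v}w(h)=k\deg\beta_v-z_{J_v}\qquad\text{for every }v.
\end{equation}
The {\bf contribution} of the level graph is
\[
\Cont(\Gamma,\ell;z,k)=\frac1{|\Aut\Gamma|}\sum_w\ \prod_ew_e\ \sum_{\theta}\prod_vN_v .
\]
Here $\theta$ places an element of a fixed basis of $H^*(X)$ on one half of each edge, and the Poincar\'e dual basis element on the other. The factor $N_v$ is the invariant of Definition~\ref{def-N} with data $g_v,\beta_v,I_v$. Its legs are the elements of $J_v$, together with the half-edges $h$ at $v$, taken with contact order $w(h)$ and class $\theta(h)$.
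\end{definition}

For $1\leq i<m$, let $S$ be the set of legs and $\beta'$ the total class on the levels $1,\dots,i$. We call $\delta_{S,\beta'}$ the $i$th {\bf cut form}. By \eqref{eq-bal}, its value is the total weight of the edges leaving these levels. As $\Gamma$ is connected,
\begin{equation}\label{eq-pos}
\Cont(\Gamma,\ell;z,k)\neq0\quad\Longrightarrow\quad\text{every cut form is positive at }(z,k).
\end{equation}

\subsection{Floor diagrams}

A {\bf floor diagram} is a splitting graph $G$ in which each $I_v$ has one element. We identify its vertices with $I$. A linear order $\sigma$ of $I$ is then a level function with $n$ levels. The order is not part of the diagram, since we shall vary it. For Hirzebruch surfaces, the following formula is proved in \cite[Section~4]{CJMR}.

\begin{proposition}\label{prop-floor}
For every linear order $\sigma$ of $I$ and every $(z,k)\in\Lambda$,
\[
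N(z,k)=\sum_{G}\Cont(G,\sigma;z,k),
\]
where $G$ runs over the floor diagrams.
\end{proposition}

\begin{proof}
Blowing up $D_+\times\{0\}$ in $Y_k\times\mathbb A^1$ degenerates $Y_k$ to two copies of itself, with $D_+$ of the first glued to $D_-$ of the second. Let $\mathcal D_\pm$ be the proper transforms of $D_\pm\times\mathbb A^1$. By \eqref{eq-stat}, both $\gamma_i[\mathcal D_+]$ and $\gamma_i[\mathcal D_-]$ extend the class $\gamma_i[D_+]$. Each restricts to $\gamma_i[D_+]$ on one copy and to zero on the other. Thus each insertion may be sent to the copy of our choice.

Apply the degeneration formula \cite{Li} $n-1$ times, placing one insertion on each of $n$ copies of $Y_k$, in the order $\sigma$. The result is a sum over connected graphs whose vertices are connected relative invariants of the copies. An edge joins consecutive copies, and contributes its contact order times the diagonal class of $X$. Each graph is weighted by the inverse of the order of its automorphism group.

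A vertex without an insertion has an edge, because the graph is connected and $n\geq1$. By Lemma~\ref{lem-tube} it is a cover of a fiber with contact orders $(w,-w)$. Its factor $1/w$ cancels the factor $w$ of an adjacent edge, and it transmits the cohomology class unchanged. Erasing all such vertices leaves a floor diagram with a weighting. The original graph is recovered by inserting one such vertex for each copy that an edge or a leg of nonzero weight passes through. This correspondence preserves automorphisms. Finally, summing over weighted graphs up to isomorphism, each divided by its number of automorphisms, is the same as summing over the weightings of $G$ and dividing by $|\Aut G|$.
\end{proof}

\begin{lemma}\label{lem-regroup}
Fix an ordered partition $(I_1,\dots,I_m)$ of $I$ into nonempty blocks. Let $\sigma$ be any linear order that lists $I_1$ first, then $I_2$, and so on. Fix also $J=J_1\sqcup\dots\sqcup J_m$ and $\beta=\beta_1+\dots+\beta_m$. Then
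\[
\sum_G\Cont(G,\sigma;z,k)=\sum_{(\Gamma,\ell)}\Cont(\Gamma,\ell;z,k).
\]
On the left, the vertices in $I_i$ together carry the legs $J_i$ and the class $\beta_i$. On the right, level $i$ carries $I_i$, $J_i$ and $\beta_i$.
\end{lemma}

\begin{proof}
On the right, expand each $N_v$ by Proposition~\ref{prop-floor}, using the restriction of $\sigma$ to $I_v$. This substitutes a floor diagram for each vertex, and produces a floor diagram $G$ with a weighting for $\sigma$. Conversely, $(\Gamma,\ell)$ is recovered from $G$ by contracting the connected components of the subgraphs induced on $I_1,\dots,I_m$.

It remains to compare the symmetry factors. Let $v,v'$ be vertices of $\Gamma$. The $m_{vv'}$ edges between them can be distributed among the pairs $(i,i')\in I_v\times I_{v'}$, with given multiplicities $m_{ii'}$, in $m_{vv'}!/\prod m_{ii'}!$ ways. This turns the factor $1/m_{vv'}!$ into $1/\prod m_{ii'}!$, as required.
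\end{proof}

\section{Polynomiality via commutators}\label{sec-lie}

\subsection{Sums over flows}

Let $\cA$ be the associative $\QQ$-algebra generated by symbols $e_i$, $i\in I$, in which every word with a repeated letter is zero. It is graded by the subsets of $I$. The piece $\cA_U$ has a basis indexed by the linear orders of $U$. Let $\fg\subset\cA$ be the Lie subalgebra generated by the $e_i$, and put $\fg_U=\fg\cap\cA_U$.

Let $G$ be a graph without loops on the vertex set $I$, not necessarily connected. A {\bf flow} is an integer function $w$ on the half-edges which takes opposite values on the two halves of each edge. Its {\bf divergence} at a vertex is the sum of its values there. Write $t_+=\max(t,0)$. For a linear order $\sigma$ of $I$, put
\[
\omega_\sigma(w)=\prod_{e}w(h_e)_+,
\]
where $h_e$ is the half of $e$ at the earlier endpoint. Extend linearly to define $\omega_R$ for $R\in\cA_I$. For a polynomial $Q$ in the flow and in auxiliary variables $y$, put
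\[
Z_R(Q;d,y)=\sum_{w\text{ of divergence }d}Q(w,y)\,\omega_R(w).
\]
The sum is finite, because a linear order orients $G$ without directed cycles.

\begin{lemma}\label{lem-simplex}
Let $p\geq1$, and let $F(w_1,\dots,w_p,y)$ be a polynomial. Then
\[
\sum_{w_1+\dots+w_p=\delta}F(w,y)\Big(\prod_i(w_i)_+-\prod_i(-w_i)_+\Big)
\]
is a polynomial in $(\delta,y)$ for $\delta\in\ZZ$, of degree at most $\deg F+2p-1$.
\end{lemma}

\begin{proof}
We may take $F=\prod w_i^{a_i-1}$ with $a_i\geq1$. The series $\varphi_a(u)=\sum_{w>0}w^au^w$ is a rational function whose only pole is at $u=1$, of order $a+1$. Its expansion at infinity is $-\sum_{w<0}w^au^w$. The sum in question is therefore the difference of the coefficients of $u^\delta$ in the expansions of $\prod\varphi_{a_i}$ at zero and at infinity. This equals
\[
-\Res_{u=1}\ u^{-\delta-1}\prod_i\varphi_{a_i}(u)\,du,
\]
which is a polynomial in $\delta$ of degree at most $\sum(a_i+1)-1$.
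\end{proof}

\begin{proposition}\label{prop-local}
Let $R\in\fg_I$. If $G$ is disconnected, then $\omega_R=0$. If $G$ is connected, then $Z_R(Q;d,y)$ is given by one polynomial for all $d\in\ZZ^I$ of sum zero. Its degree is at most $\deg Q+|E(G)|+h^1(G)$.
\end{proposition}

\begin{proof}
We use induction on $|I|$, the case of one vertex being clear. By linearity, assume that $Q$ is a monomial and that $R=[A,B]$, with $A\in\fg_U$, $B\in\fg_W$ and $I=U\sqcup W$. Let $G_U$ and $G_W$ be the induced subgraphs. Let $w_1,\dots,w_p$ be the flows from $U$ to $W$ along the remaining edges. Then
\[
\omega_R(w)=\omega_A(w|_{G_U})\ \omega_B(w|_{G_W})\ \Big(\prod_i(w_i)_+-\prod_i(-w_i)_+\Big).
\]
This vanishes if $p=0$. By induction, it also vanishes if $G_U$ or $G_W$ is disconnected. This proves the first claim, and lets us assume that $G_U$ and $G_W$ are connected and $p\geq1$.

Sum first over the flows on $G_U$ and $G_W$, keeping the $w_i$ fixed. The sum is empty unless $\sum w_i=\sum_{v\in U}d_v$. When this holds, the divergences on each of $G_U$ and $G_W$ sum to zero, and they are linear in $d$ and the $w_i$. By induction the sum is then the value of a polynomial $F(w_1,\dots,w_p,d,y)$ of degree at most
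\[
\deg Q+|E(G_U)|+h^1(G_U)+|E(G_W)|+h^1(G_W).
\]
Now apply Lemma~\ref{lem-simplex}. The degree bound follows because the $p$ edges between $U$ and $W$ add $p-1$ to the first Betti number.
\end{proof}

\subsection{The Lie element of a chamber}

Fix a reference order $I=\{1<\dots<n\}$. For $U\subseteq I$, let $T_U$ be the product of the $e_i$, $i\in U$, in increasing order, and let $\overline T_U$ be the product in decreasing order. Put
\[
T=(1+e_1)\cdots(1+e_n)=\sum_{U\subseteq I}T_U .
\]
We have $T^{-1}=(1-e_n)\cdots(1-e_1)$. Comparing this with the geometric series in $T-1$ gives
\begin{equation}\label{eq-antipode}
\sum_{(U_1,\dots,U_m)}(-1)^m\,T_{U_1}\cdots T_{U_m}=(-1)^{|U|}\,\overline T_U ,
\end{equation}
where the sum is over the ordered partitions of $U$ into nonempty blocks.

For $\zeta\in\RR^I$ write $\zeta(U)=\sum_{i\in U}\zeta_i$. Call $\zeta$ {\bf generic} if $\zeta(U)=0$ holds exactly for $U=\varnothing$ and $U=I$. For such $\zeta$ define
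\begin{equation}\label{eq-R}
R_\zeta=\sum_{\substack{(I_1,\dots,I_m)\\ \zeta(I_1\cup\dots\cup I_i)<0\text{ for }1\leq i<m}}(-1)^{m-1}\,T_{I_1}\cdots T_{I_m},
\end{equation}
a sum over ordered partitions of $I$. The following fact is classical \cite{Rue,EGS,AM}.

\begin{lemma}\label{lem-lie}
The element $R_\zeta$ lies in $\fg_I$.
\end{lemma}

\begin{proof}
Let $\cA_-$ and $\cA_+$ be the sums of the pieces $\cA_U$ with $\zeta(U)<0$ and $\zeta(U)>0$ respectively. They are closed under multiplication. With $\fg_\pm=\fg\cap\cA_\pm$ we have $\fg=\fg_-\oplus\fg_I\oplus\fg_+$. The Lie algebra $\fg$ is nilpotent, and $T=\prod\exp(e_i)$ lies in $\exp\fg$. Using the Baker--Campbell--Hausdorff formula and solving one word length at a time, we can write
\[
T=\exp(A_-)\exp(A_0)\exp(A_+),\qquad A_\pm\in\fg_\pm,\quad A_0\in\fg_I .
\]
Put $B=\exp(-A_-)$. Then $B\in1+\cA_-$, and
\[
B+B(T-1)=BT\in1+A_0+\cA_+ .
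\]
Let $\pi_-$ and $\pi_I$ be the graded projections to $\cA_-$ and $\cA_I$. Applying them, we find
\[
B=1-\pi_-\big(B(T-1)\big),\qquad A_0=\pi_I\big(B(T-1)\big).
\]
Iterating the first equation gives $B=\sum(-1)^mT_{I_1}\cdots T_{I_m}$. The sum is over all sequences of $m\geq0$ disjoint nonempty sets with $\zeta(I_1\cup\dots\cup I_i)<0$ for $1\leq i\leq m$. The second equation then gives $A_0=R_\zeta$.
\end{proof}

\section{Continuation and wall-crossing}\label{sec-wc}

\subsection{The continuation formula}

\begin{theorem}[Continuation formula]\label{thm-cont}
Fix discrete data as in Notation~\ref{not-data}, and let $\fc$ be a chamber. There is a polynomial $P_\fc$ of degree at most $2g+n-1$ which agrees with $N$ at the lattice points of the closure of $\fc$. For every $(z,k)\in\Lambda$,
\begin{equation}\label{eq-cont}
P_\fc(z,k)=\sum_{(\Gamma,\ell)}(-1)^{m-1}\Cont(\Gamma,\ell;z,k).
\end{equation}
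The sum is over the level graphs, with any number $m$ of levels, all of whose cut forms are negative on $\fc$.
\end{theorem}

\begin{proof}
Fix a floor diagram $G$. Put $d_v(z,k)=k\deg\beta_v-z_{J_v}$, and $d_U=\sum_{v\in U}d_v$ for $U\subseteq I$. Each $d_U$ is one of the forms of Definition~\ref{def-walls}, so it either vanishes identically or has a constant nonzero sign on $\fc$. Also $d_I=0$. Choose a generic $\zeta=\zeta_G$ close to the value of $d$ at a point of $\fc$. Then $\zeta(U)$ has the sign of $d_U$ on $\fc$ whenever $d_U$ is not identically zero.

By Proposition~\ref{prop-vertex}, there is a polynomial $Q_G(w,z,k)$ of degree at most $2\sum g_v$ which equals $\sum_\theta\prod_vN_v$ on the flows satisfying \eqref{eq-bal}. It does not depend on an order of the vertices. For every linear order $\sigma$ we have
\[
\Cont(G,\sigma;z,k)=\frac{1}{|\Aut G|}\,Z_\sigma\big(Q_G;d(z,k),z,k\big).
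\]
Use this equation to define $\Cont(G,R;z,k)$ for all $R\in\cA_I$, and put
\begin{equation}\label{eq-P}
P_\fc(z,k)=\sum_G\Cont(G,R_{\zeta_G};z,k).
\end{equation}
By Lemma~\ref{lem-lie} and Proposition~\ref{prop-local}, this is a polynomial on $\Lambda$. Since $|E(G)|=n-1+h^1(G)$, its degree is at most
\[
2\sum_v g_v+|E(G)|+h^1(G)=2g+n-1 .
\]

Expand $R_{\zeta_G}$ by \eqref{eq-R}. If some $d_{I_1\cup\dots\cup I_i}$ with $i<m$ is identically zero, the corresponding term vanishes by \eqref{eq-pos}. Therefore
\begin{equation}\label{eq-expanded}
P_\fc(z,k)=\sum_G\ \sum_{\substack{(I_1,\dots,I_m)\\ d_{I_1\cup\dots\cup I_i}<0\text{ on }\fc\text{ for }1\leq i<m}}(-1)^{m-1}\Cont(G,T_{I_1}\cdots T_{I_m};z,k).
\end{equation}
The condition in the inner sum depends only on the legs and classes carried by the blocks. Lemma~\ref{lem-regroup} now turns \eqref{eq-expanded} into \eqref{eq-cont}.

If $(z,k)$ lies in the closure of $\fc$, every term of \eqref{eq-cont} with $m\geq2$ vanishes by \eqref{eq-pos}. The only level graph with $m=1$ is a single vertex, and it contributes $N(z,k)$.
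\end{proof}

\begin{corollary}[Reciprocity]\label{cor-rec}
At the lattice points of $-\fc$ we have $P_\fc=(-1)^{n-1}N$. Consequently
\[
P_\fc(-z,-k)=(-1)^{n-1}P_\fc(z,k).
\]
\end{corollary}

\begin{proof}
Let $(z,k)\in-\fc$. A form $d_U$ which is positive at $(z,k)$ is negative on $\fc$. By \eqref{eq-pos}, we may therefore drop the condition on the partitions in \eqref{eq-expanded}. By \eqref{eq-antipode} and Proposition~\ref{prop-floor},
\[
P_\fc(z,k)=(-1)^{n-1}\sum_G\Cont(G,\overline T_I;z,k)=(-1)^{n-1}N(z,k).
\]
The isomorphism $Y_k\cong Y_{-k}$ exchanges the two sections and preserves stationary insertions. Hence $N(z,k)=N(-z,-k)=P_\fc(-z,-k)$. The claimed identity thus holds at the lattice points of $-\fc$, and so everywhere.
\end{proof}

\subsection{The wall-crossing formula}

Let $\delta=\delta_{S,\beta'}$ with $\varnothing\neq S\neq J$. Let $\fc_+$ and $\fc_-$ be chambers with a common facet in the wall $\delta=0$, such that $\delta>0$ on $\fc_+$.

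\begin{definition}
A {\bf $\delta$-graph} is a level graph with two or three levels, of the following shape.
\begin{itemize}
\item The first level is one vertex, with legs $S$ and a class of degree $\deg\beta'$.
\item The last level is one vertex, with legs $J\smallsetminus S$.
\item Each remaining vertex has no legs and has a class of degree zero.
\end{itemize}
Let $t(\Gamma)$ be the number of insertions on the remaining vertices.
\end{definition}

\begin{theorem}[Wall-crossing formula]\label{thm-wc}
Assume that $L$ or $L^{-1}$ is nef. At every lattice point $(z,k)$ of $\fc_+$,
\[
P_{\fc_+}(z,k)-P_{\fc_-}(z,k)=\sum_{\delta\text{-graphs}}(-1)^{t(\Gamma)}\Cont(\Gamma,\ell;z,k).
\]
\end{theorem}

\begin{proof}
We begin with an observation. Suppose that $\delta_{S',\beta''}$ is positive on $\fc_+$ and vanishes on the common facet. Then, as forms on $\RR^J\times\RR$, we have $\delta_{S',\beta''}=\lambda\delta+\mu\,\delta_{J,\beta}$ with $\lambda>0$. Comparing the coefficients of $z_j$ for $j\notin S$ and for $j\in S$ shows that $\mu$ and $\lambda+\mu$ lie in $\{0,1\}$. So $\mu=0$ and $\lambda=1$, that is,
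\begin{equation}\label{eq-same}
S'=S\qquad\text{and}\qquad\deg\beta''=\deg\beta'.
\end{equation}

Evaluate \eqref{eq-expanded} for the chamber $\fc_-$ at $(z,k)\in\fc_+$. The terms with $m=1$ give $N(z,k)=P_{\fc_+}(z,k)$. In any other nonzero term, each form $d_{I_1\cup\dots\cup I_i}$ with $i<m$ is negative on $\fc_-$, and positive on $\fc_+$ by \eqref{eq-pos}. It vanishes on the facet, so it equals $\delta$. Thus
\[
P_{\fc_+}(z,k)-P_{\fc_-}(z,k)=\sum_G\ \sum_{\substack{(I_1,\dots,I_m),\ m\geq2\\ d_{I_1\cup\dots\cup I_i}=\delta\text{ for }1\leq i<m}}(-1)^m\Cont(G,T_{I_1}\cdots T_{I_m};z,k).
\]
Fix $G$, $U=I_1$ and $W=I_m$ occurring here, and let $M=I\smallsetminus(U\cup W)$. By \eqref{eq-same}, the set $U$ carries the legs $S$ and has degree $\deg\beta'$, while $M$ has no legs and has total degree zero. As $L$ or $L^{-1}$ is nef, every vertex in $M$ has degree zero. Hence \emph{every} ordered partition of $M$ occurs as $(I_2,\dots,I_{m-1})$. By \eqref{eq-antipode}, these terms add up to
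\[
(-1)^{|M|}\Cont(G,T_U\overline T_MT_W;z,k).
\]
Apply Lemma~\ref{lem-regroup} to the blocks $U,M,W$, omitting $M$ if it is empty. We obtain the stated sum, except that the first and last levels might have several vertices.

Consider a level graph in this sum with nonzero contribution. Each vertex $v$ of its first level has at least one edge, and all of its edges lead to higher levels. So $\delta_{J_v,\beta_v}$ is positive at $(z,k)$, and hence on $\fc_+$. These forms are nonnegative on the facet and add up to $\delta$, so each vanishes on the facet. By \eqref{eq-same}, $J_v=S$ for each such $v$. Since $S$ is nonempty, there is only one vertex. The same argument, applied to the forms $\delta_{J\smallsetminus J_v,\beta-\beta_v}$, treats the last level.
\end{proof}

\begin{remark}
Let $X$ be a point and let all $s_i=1$. Then $N$ is the double Hurwitz number with labelled poles and zeros, and Theorem~\ref{thm-wc} is the formula of \cite{CJM}. For general $L$, the two polynomials are still compared by \eqref{eq-cont}. Nefness is used only to collapse the middle levels into one.
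\end{remark}

\section{Hirzebruch surfaces}\label{sec-hirz}

\subsection{The invariants}

Take $X=\PP^1$, $L=\cO(-1)$ and $\beta=a[\PP^1]$. For $k\geq0$ we have $Y_k=\FF_k$, and $D_+$ is the section of self-intersection $-k$. Write $z=(x;y)$. The {\bf fixed} legs $x$ carry the point class, and the {\bf moving} legs $y$ carry the unit class. All insertions are point conditions with $s_i=0$. We denote the invariant by $N_{g,a}(x;y)$, leaving $k$ implicit. For dimension reasons it vanishes unless
\begin{equation}\label{eq-dim}
n=2a+g-1+\operatorname{len}(y),
\end{equation}
so we always take $n$ to be this number.

With nonzero contact orders, there are two kinds of nonzero invariants with $n=1$, and both equal $1$; see \cite[Section~6]{CJMR}. They are
\begin{equation}\label{eq-onept}
N_{0,1}(x;\varnothing)=1\qquad\text{and}\qquad N_{0,0}(\varnothing;w,-w)=1 .
\end{equation}
The second is the only nonzero invariant with $a=0$, $n\geq1$ and nonzero contact orders. Indeed, if $a=0$ then all evaluation maps to $\PP^1$ coincide, so at most one point class can be inserted.

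By \eqref{eq-onept}, Proposition~\ref{prop-floor} reduces to the floor diagram count of \cite[Section~3]{AB}, except that our moving legs are labelled. For $a\geq1$ and nonzero contact orders, the number of irreducible curves considered by Ardila and Brugall\'e is therefore
\[
F_{a,k,g}(x,y)=N_{g,a}(x;y)/|\Aut(y)|,
\]
where $\Aut(y)$ is the group of permutations preserving the vector $y$. The hyperplanes $y_i=y_j$ in \cite{AB} account only for this factor. Their other hyperplanes are our walls
\[
\delta=-(x_S+y_T+rk)=0,\qquad0\leq r\leq a,
\]
where from now on $S$ is a set of fixed legs and $T$ is a set of moving legs.

\subsection{The formula}

\begin{theorem}\label{thm-hirz}
Assume that $S\sqcup T$ is a nonempty proper subset of the legs. Let $\fc_\pm$ be chambers adjacent along $\delta=0$, with $\delta>0$ on $\fc_+$. At every lattice point of $\fc_+$,
\begin{align*}
P_{\fc_+}-P_{\fc_-}=\sum\ &\frac{(-1)^t\,n!}{n_1!\,n_2!\,p!\,q!\,t!}\ \prod_{i=1}^p\lambda_i\prod_{i=1}^q\mu_i\prod_{i=1}^t\nu_i^2\\
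&\times N_{g_1,r}(x_S,\lambda,\nu;\,y_T,\mu)\ N_{g_2,a-r}(x_{S^c},-\mu,-\nu;\,y_{T^c},-\lambda).
\end{align*}
In the arguments of $N$, the symbols $x_S,y_T,x_{S^c},y_{T^c}$ denote subvectors. The sum is over $g_1,g_2,p,q,t\geq0$ and vectors $\lambda\in\ZZ_{>0}^p$, $\mu\in\ZZ_{>0}^q$, $\nu\in\ZZ_{>0}^t$ such that
\[
\sum\lambda_i+\sum\mu_i+\sum\nu_i=\delta,\qquad g_1+g_2+p+q+t-1=g,
\]
and such that both of the numbers
\[
n_1=2r+g_1-1+|T|+q,\qquad n_2=2(a-r)+g_2-1+|T^c|+p
\]
are positive.
\end{theorem}

\begin{proof}
The bundle $L^{-1}$ is ample, so Theorem~\ref{thm-wc} applies. In a $\delta$-graph the first vertex has class $r[\PP^1]$ and the middle vertices have class zero. By the discussion following \eqref{eq-onept}, a middle vertex that contributes has one insertion and two half-edges, with opposite weights and with the unit class on both. It is therefore joined once to the first vertex and once to the last, by edges of the same weight $\nu_i$. It contributes $-\nu_i^2$, and gives a fixed leg to each of the two outer vertices.

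The diagonal class of $\PP^1$ is $\mathrm{pt}\otimes1+1\otimes\mathrm{pt}$. An edge joining the outer vertices is thus fixed at one end and moving at the other. Let $\lambda$ list the weights of the $p$ edges that are fixed at the first vertex, and $\mu$ the weights of the other $q$. Their symmetry factor is $\binom{p+q}{p}/(p+q)!=1/(p!\,q!)$.

By \eqref{eq-dim}, the outer vertices carry $n_1$ and $n_2$ insertions, and $n_1+t+n_2=n$. There are $n!/(n_1!\,t!\,n_2!)$ ways to distribute the insertions among the levels. The middle vertices are labelled by their insertions, so $\nu$ runs over ordered vectors with no further factor.
\end{proof}

\begin{corollary}
Let $a\geq1$. The polynomial does not change across a wall with $r=0$, unless that wall is $y_j=0$. In that case, with $y_j<0$ on $\fc_+$ and with $y'$ obtained from $y$ by deleting $y_j$, we have on $\fc_+$
\[
P_{\fc_+}-P_{\fc_-}=-n\,y_j\,N_{g,a}(x,y_j;y').
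\]
Here, as in the theorem, $S\sqcup T$ is assumed to be a nonempty proper set of legs.
\end{corollary}

\begin{proof}
The first factor in Theorem~\ref{thm-hirz} must be $N_{0,0}(\varnothing;w,-w)$. This forces $S=\varnothing$, $T=\{j\}$, $p=t=0$, $q=1$ and $\mu_1=-y_j$.
\end{proof}

The counts on $\FF_0$ are obtained by setting $k=0$, since $N=P_\fc$ on the closure of $\fc$. Their wall-crossing is also given directly by Theorem~\ref{thm-wc}, with $L$ trivial.

\subsection{Examples}

In both examples $k>0$, there are two fixed legs and no moving legs, and $\delta=-(x_1+k)$.

\begin{example}
Let $a=2$ and $g=1$, so $n=4$. A floor diagram that contributes has its two floors first and last, joined through the two remaining points. Put
\[
\varphi(b)=\sum_{w=1}^{b-1}w^2(b-w)^2=\frac{b^5-b}{30}.
\]
Summing over the positions of the legs gives $N=\varphi(k)+\varphi(|\delta|)$, so the jump across $\delta=0$ is $2\varphi(\delta)$.

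In Theorem~\ref{thm-hirz} we have $g_1=g_2=0$ and $p+q+t=2$. The two factors are $q!\prod\mu_i$ and $p!\prod\lambda_i$. The formula gives
\[
\varphi(\delta)\sum_{p+q+t=2}\frac{(-1)^t\,4!}{(p+1)!\,(q+1)!\,t!}=(14-24+12)\,\varphi(\delta)=2\varphi(\delta).
\]
\end{example}

\begin{example}
Let $a=3$ and $g=0$, so $n=5$. Put $\varepsilon=k-\delta$. Diagrams with both legs on one floor contribute a function of $k$ alone. In the others the floors have divergences $\delta,\varepsilon,-k$, in some order. Listing the three trees on three ordered floors, one finds that these diagrams contribute
\[
k^2(\delta^2+\varepsilon^2)+6\delta^2\varepsilon^2\quad\text{for }0<\delta<k,\qquad
\varepsilon^2(\delta^2+k^2)+6\delta^2k^2\quad\text{for }-k<\delta<0 .
\]
The jump is $5\delta^2(\varepsilon^2-k^2)$.

For $0<\delta<k$ we have $N_{0,2}(x_2,-\delta;\varnothing)=k^2+\varepsilon^2$ and $N_{0,2}(x_2;-\delta)=\delta(k^2+3\varepsilon^2)$. The terms $p=1$, $q=1$ and $t=1$ of Theorem~\ref{thm-hirz} add up to
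\[
5\delta^2(k^2+3\varepsilon^2)+10\delta^2(k^2+\varepsilon^2)-20\delta^2(k^2+\varepsilon^2)=5\delta^2(\varepsilon^2-k^2).
\]
\end{example}

\end{document}
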